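# A short proof of the monotonicity of Beckner inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei, Li, Wu and Wu proved that a Beckner inequality with exponent $q\le2$ implies the one with any exponent $p\in[1,q]$, with the same constant. We give a short proof that compares the two exponents directly. It uses one affine substitution and the sign of one third derivative. A small change extends the theorem to all $1\le p\le q<\infty$, and hence to tight Sobolev inequalities.

## 1. Introduction

Let $\mu$ be a probability measure, and write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. For $0\le f\in L^2(\mu)$ and $p\ge1$, put

$$
\Psi_p(f)=\frac{\|f\|_2^2-\|f\|_p^2}{2-p}\quad(p\ne2),
$$

$$
\Psi_2(f)=\tfrac12\operatorname{Ent}_\mu(f^2)=\mu(f^2\log f)-\|f\|_2^2\log\|f\|_2 .
$$

The value $+\infty$ is allowed when $p\ge2$. We have $\Psi_p(tf)=t^2\Psi_p(f)$ for $t>0$.

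Let $(\mathcal E,\mathcal D)$ be a symmetric Dirichlet form on $L^2(\mu)$ that is conservative: $1\in\mathcal D$ and $\mathcal E(1,1)=0$. By Cauchy–Schwarz, $\mathcal E(f+c,f+c)=\mathcal E(f,f)$ for every constant $c$. The Beckner inequalities $\Psi_p(f)\le C\,\mathcal E(f,f)$ of [2] interpolate between the Poincaré inequality ($p=1$) and the logarithmic Sobolev inequality ($p=2$).

The following theorem collects the main results of Lei, Li, Wu and Wu [8, Proposition 1.1, Theorems 1.2 and 1.3]. Part (b) answers a question of Wang [10, Chapter 6]. We write $\operatorname{Osc}(f)=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f$.

**Theorem 1.** *Let $1\le p\le q\le2$.*

*(a) Put $M_p(f)=\sup_{c\ge0}\Psi_p(f+c)$. Then $M_p(f)\le M_q(f)$ for all $0\le f\in L^2(\mu)$.*

*(b) If $\Psi_q(f)\le C\,\mathcal E(f,f)$ for all $0\le f\in\mathcal D$, then the same holds for $\Psi_p$, with the same $C$.*

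*(c) Let $\beta:(0,\infty)\to[0,\infty)$. If*

$$\Psi_q(f)\le\beta(r)\,\mathcal E(f,f)+r\operatorname{Osc}(f)^2$$

*for all $r>0$ and all bounded $0\le f\in\mathcal D$, then the same holds for $\Psi_p$, with the same $\beta$.*

In [8], part (a) is stated for bounded $f$.

### Previous results

Let $C_p$ be the best constant in $\Psi_p(f)\le C\,\mathcal E(f,f)$. The comparisons

$$
C_1\le C_p\le\frac qp\,C_q\qquad(1\le p\le q<\infty)\tag{1}
$$

are classical. See Cheng and Wu [5, Theorem 1.2], who attribute them essentially to Bakry and Ledoux. The case $q=2$ of (b) follows from Beckner's hypercontractivity argument [2]; see also [7].

To my knowledge, the only earlier proof of (b) for general $q$ is that of [8]. It introduces the envelope $M_p$ and has five steps:

1. An expansion at $c=\infty$ shows that the supremum defining $M_p$ is attained in $[0,\infty]$.
2. A first-order condition is derived at the maximizer, with the cases $c=0$, $0<c<\infty$ and $c=\infty$ distinguished.
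3. The derivative of $\Psi_p$ in $p$ at the maximizer is bounded using the inequality
$$
x^2-1-\tfrac{2(2-p)}p\,x^p\log x\ \ge\ \tfrac{2(p^3-2p^2+2)}{p^2(p-1)}(x^p-1)+\tfrac{2(p-2)}{p-1}(x-x^{p-1}),\tag{2}
$$
which is proved in an appendix through three successive auxiliary functions.
4. Monotonicity is deduced from a Dini derivative bound and the continuity of $p\mapsto M_p(f)$.
5. Unbounded functions are treated by truncation.

### What is new

We keep from [8] the idea of adding a constant to $f$ and integrating a one-variable inequality. We replace all five steps by a direct proof of the following statement.

**Theorem 2.** *Let $1<p<q\le2$ and $0\le f\in L^2(\mu)$. There is a constant $c\in[0,\infty)$ such that*

$$\Psi_p(f)\le\Psi_q(f+c).$$

The constant comes from a normalization: it solves $c=\frac{q-p}{q-1}\|f+c\|_q$. The proof involves no optimization over $c$, no differentiation in the exponent and no truncation.

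Section 2 proves Theorems 1 and 2 from elementary calculus. Section 3 removes the restriction $q\le2$, and so removes the factor $q/p$ from (1) for all exponents. That extension is not in [8], and I have not found it elsewhere.

## 2. The proof

For $p>1$, define a continuous function on $[0,\infty)$ by

$$
\varphi_p(x)=\frac{x^2-1-\frac2p(x^p-1)}{2-p}\quad(p\ne2),\qquad
\varphi_2(x)=x^2\log x-\frac{x^2-1}2 .
$$

In both cases $\varphi_p'(x)=2x\int_1^x s^{p-3}\,ds$ for $x>0$, and

$$
\varphi_p(1)=\varphi_p'(1)=0,\qquad \varphi_p''(1)=2,\qquad \varphi_p'''(x)=2(p-1)x^{p-3}.\tag{3}
$$

Since $\varphi_p'(x)$ has the sign of $x-1$, we have $\varphi_p\ge0$. For $0\le u\in L^2\cap L^p$, the definitions give $\mu(\varphi_p(u))=\Psi_p(u)+\varphi_p(\|u\|_p)$. Hence

$$
\Psi_p(u)\le\mu(\varphi_p(u)),\qquad\text{with equality if }\|u\|_p=1.\tag{4}
$$

This is the familiar variational formula used in the Holley–Stroock perturbation argument [6]; see [5, §3.2] for general $p$.

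**Lemma 3.** *Let $1<p<q\le2$ and $\theta=\frac{p-1}{q-1}\in(0,1)$. Then*

$$
\theta^2\varphi_p(x)\le\varphi_q(\theta x+1-\theta)\qquad\text{for all }x\ge0.
$$

*Proof.* Put $y=\theta x+1-\theta$ and $h(x)=\varphi_q(y)-\theta^2\varphi_p(x)$. By (3) and the choice of $\theta$,

$$
h(1)=h'(1)=h''(1)=0,\qquad h'''(x)=2\theta^2(p-1)\bigl(y^{q-3}-x^{p-3}\bigr).
$$

The point $y$ lies between $1$ and $x$. So for $x\ge1$ we have $y^{q-3}\ge x^{q-3}\ge x^{p-3}$, and for $0<x\le1$ both inequalities are reversed. Thus $h'''\ge0$ on $[1,\infty)$ and $h'''\le0$ on $(0,1]$. By Taylor's formula,

$$
h(x)=\frac12\int_1^x(x-s)^2h'''(s)\,ds\ge0\qquad(x>0).
$$

The case $x=0$ follows by continuity. ∎

*Proof of Theorem 2.* If $f=0$ almost everywhere, take $c=0$. Otherwise, the continuous function $t\mapsto\|\theta tf+1-\theta\|_q$ equals $1-\theta<1$ at $t=0$ and tends to infinity with $t$. Choose $t>0$ so that $v=\theta tf+1-\theta$ has $\|v\|_q=1$. By (4), Lemma 3, and the equality case of (4),

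$$
\theta^2\Psi_p(tf)\ \le\ \theta^2\mu\bigl(\varphi_p(tf)\bigr)\ \le\ \mu\bigl(\varphi_q(v)\bigr)\ =\ \Psi_q(v).
$$

Dividing by $\theta^2t^2$ gives $\Psi_p(f)\le\Psi_q(f+c)$ with $c=(1-\theta)/(\theta t)$. ∎

*Proof of Theorem 1.* We may assume $p<q$. For $p>1$, Theorem 2 gives

$$
\Psi_p(f)\le\sup_{c\ge0}\Psi_q(f+c)=M_q(f)\qquad(0\le f\in L^2).\tag{5}
$$

Letting $p\downarrow1$ gives (5) for $p=1$, by dominated convergence with the bound $f^p\le1+f^2$.

For (a), apply (5) to $f+c$ to get $\Psi_p(f+c)\le M_q(f+c)\le M_q(f)$ for every $c\ge0$.

In (b) and (c), adding a constant $c\ge0$ to $f$ keeps it admissible and leaves the right-hand side unchanged. That right-hand side therefore bounds $M_q(f)$, and by (5) it bounds $\Psi_p(f)$. ∎

## 3. Exponents above 2

This section is not needed for the results of [8].

**Theorem 4.** *Lemma 3 holds for all $1<p<q<\infty$, and so does Theorem 2 for $0\le f\in L^2\cap L^q$. Theorem 1 holds for all $1\le p\le q<\infty$. In particular, $p\mapsto C_p$ is nondecreasing on $[1,\infty)$.*

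*Proof.* Keep the notation $\theta,y,h$ of Lemma 3, and let $x>0$. The weighted arithmetic–geometric mean inequality gives $x^\theta\le y$, that is, $x^{p-1}\le y^{q-1}$. By (3) and the substitution $w=s^{p-1}$,

$$
\begin{aligned}
\tfrac12\varphi_p''(x)-1=(p-1)\int_1^x s^{p-3}\,ds
&=\int_1^{x^{p-1}}w^{-1/(p-1)}\,dw\\
&\le\int_1^{x^{p-1}}w^{-1/(q-1)}\,dw\\
&\le\int_1^{y^{q-1}}w^{-1/(q-1)}\,dw=\tfrac12\varphi_q''(y)-1 .
\end{aligned}
$$

For $x\ge1$, the first inequality is a comparison of integrands. For $x<1$, both the order of the integrands and the orientation of the integral are reversed, so it still holds. The second inequality holds because the integrand is positive.

Hence $h''(x)=\theta^2\bigl(\varphi_q''(y)-\varphi_p''(x)\bigr)\ge0$. Since $h(1)=h'(1)=0$, we get $h\ge0$, which is Lemma 3.

The proof of Theorem 2 now applies unchanged to $0\le f\in L^2\cap L^q$, and (5) follows for such $f$. If $f\in L^2\setminus L^q$, then $M_q(f)\ge\Psi_q(f)=\infty$ and (5) is trivial. Theorem 1 follows from (5) as before. ∎

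**Example.** Consider the unit sphere $\mathbb S^n$, $n\ge3$, with its uniform probability measure and $\mathcal E(f,f)=\int|\nabla f|^2\,d\mu$. Aubin's sharp Sobolev inequality [1] states that $\Psi_q(f)\le\frac1n\mathcal E(f,f)$ for $q=\frac{2n}{n-2}$. By Theorem 4, this single inequality implies

$$
\Psi_p(f)\le\frac1n\int_{\mathbb S^n}|\nabla f|^2\,d\mu\qquad\text{for all }1\le p\le\frac{2n}{n-2}.
$$

This recovers the sharp subcritical inequalities of Bidaut-Véron and Véron [4] and Beckner [3]. At $p=2$ it recovers the sharp logarithmic Sobolev inequality of Mueller and Weissler [9].

## 4. Remarks

**The choice of $\theta$ is forced.** For any $\theta\in(0,1)$, the function $h$ satisfies $h(1)=h'(1)=h''(1)=0$. It can therefore be nonnegative near $1$ only if $h'''(1)=2\theta^2\bigl(\theta(q-1)-(p-1)\bigr)$ vanishes.

**The added constant is needed.** Suppose $\mu(A)=a\in(0,1)$. Then $\Psi_p(\mathbf 1_A)/(1-a)\to1/p$ as $a\uparrow1$. So for $p<q$ and $a$ close to $1$, we have $\Psi_p(\mathbf 1_A)>\Psi_q(\mathbf 1_A)$, and one cannot take $c=0$ in Theorem 2. This example is from [8, §2].

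**Relation to inequality (2).** Fix $p\in(1,2)$ and $x>0$, and regard $\theta=\frac{p-1}{q-1}$ as a function of $q$. The left side of (2) minus its right side equals

$$
(2-p)^2\,\frac{\partial}{\partial q}\Big|_{q=p}\ \theta^{-2}\varphi_q(\theta x+1-\theta).
$$

Thus (2) is the infinitesimal form of Lemma 3, which explains its coefficients. Working with two distinct exponents makes the scalar inequality easier to prove and removes the need for the maximizer and the Dini derivative argument.
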